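\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Generalised BGP reflection functors via\\the cofibre of a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

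\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Dyckerhoff, Jasso and Walde on
  generalised BGP reflection functors. It rests on the pointwise formula for Kan
  extensions, and needs neither colimits of $\infty$-categories nor a
  reconstruction theorem for recollements.
\end{abstract}

\section*{Introduction}

The reflection functors of Bern\v{s}te\u{\i}n, Gel'fand and Ponomarev
\cite{BGP73} compare the representations of two quivers which differ by
reversing the arrows at a source. Happel \cite{Hap87} showed that they induce
derived equivalences. Ladkani \cite{Lad07} found analogous equivalences for
posets, and Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS18} constructed
reflection functors with coefficients in any stable derivator. Dyckerhoff, Jasso
and Walde \cite{DJW21} brought these constructions together in the setting of
stable $\infty$-categories. They consider the covariant and contravariant
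Grothendieck constructions $\Gamma(f)$ and $\chi(f)$ of a diagram $f$ of small
$\infty$-categories over a finite bipartite quiver. Both are made of the same two
pieces $X$ and $Y$, joined by morphisms pointing in opposite directions. For every
stable $\infty$-category $\D$, their theorem provides equivalences
\[
  \D^{\Gamma(f)}\simeq(\D^X\downarrow F)\simeq(F\downarrow\D^X)\simeq\D^{\chi(f)},
\]
where $F\colon\D^Y\to\D^X$ is an explicit functor. The middle equivalence rotates
a morphism to its cofibre. The work lies in the two outer ones.

We know of two routes to this result, and each passes through a general structure
theorem. The proof in \cite{DJW21} starts from the theorem of Gepner, Haugseng
and Nikolaus \cite{GHN17} that Grothendieck constructions are (op)lax colimits.
It unravels these colimits into pushouts of $\infty$-categories, applies
$\Fun(-,\D)$, and pastes the resulting pullback square with a second one which
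accounts for the direct sums in $F$. Ayala, Mazel-Gee and Rozenblyum treat
bipartite posets and presentable $\D$ by stratifying both diagram categories and
applying their reflection theorem for stratifications, see Remark~1.10.3 in
\cite{AMGR19}. For the special case of a single vertex of a quiver there is also
a gluing construction due to S\'anchez \cite{San25}.

In this article we rotate \emph{first}, which makes the structure theorems
unnecessary. Let $i$ and $j$ be the inclusions of $X$ and $Y$ into $\Gamma(f)$. A
diagram $M$ with $M|_Y=b$ carries the same information as the unit $M\to j_*b$,
hence as its cofibre $j_*b\to P$. Since $P$ vanishes on $Y$, the latter morphism
is determined by its restriction $i^*j_*b\to i^*P$ to $X$. Finally, $i^*j_*=F$ by
the pointwise formula. Apart from the basic formalism of $\infty$-categories, the
only input is the theory of Kan extensions along full inclusions, which is
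already needed to make cofibres functorial, and thus to state the theorem.

The view of $F$ as a gluing functor is that of \cite{DJW21,AMGR19}, and
presenting objects as fibres of morphisms between two subcategories is a standard
device from the theory of semi-orthogonal decompositions \cite{BK89,DKSS21}. Our
contribution is to use this device in place of the structure theorems; see
Remark~\ref{rem:credit}.

Section~\ref{sec:prelim} sets up the rotation and recalls the pointwise formula.
Section~\ref{sec:main} contains the proof of the theorem
(Theorem~\ref{thm:main}) and the closed formulas for the reflection functors
which it yields.

\section{Preliminaries: rotations and Kan extensions}
\label{sec:prelim}

We write $\D^Z=\Fun(Z,\D)$. If $\D$ is stable, then so is $\D^Z$, and restriction
functors are exact because finite limits and colimits are computed pointwise, see
Proposition~1.1.3.1 in \cite{Lur17}.

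\begin{construction}
  For a functor $G\colon\B\to\A$, let $(\A\downarrow G)$ and $(G\downarrow\A)$ be
  the pullbacks along $G$ of the target and source projections
  $\Fun(\Delta^1,\A)\to\A$. Their objects are pairs $(b,a\to Gb)$ and
  $(b,Gb\to c)$, respectively. As a commutative square consists of two triangles
  with a common diagonal, their mapping spaces are
  \begin{align}
    \Map\bigl((b,a\to Gb),(b',a'\to Gb')\bigr)
    &\simeq\Map(a,a')\times_{\Map(a,Gb')}\Map(b,b'),\label{eq:map1}\\
    \Map\bigl((b,Gb\to c),(b',Gb'\to c')\bigr)
    &\simeq\Map(b,b')\times_{\Map(Gb,c')}\Map(c,c').\label{eq:map2}
  \end{align}
  A functor $H\colon\A\to\A'$ induces functors
  $(\A\downarrow G)\to(\A'\downarrow HG)$ and
  $(G\downarrow\A)\to(HG\downarrow\A')$, which we also denote by $H$.
\end{construction}

The first assertion below is Lemma~1.3 in \cite{DJW21}. It amounts to the
definition of stability, and we include the proof.

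\begin{lemma}
  \label{lem:rotation}
  Let $G\colon\B\to\A$ be a functor with $\A$ stable. The assignments
  \[
    R^+(b,\varphi)=(b,Gb\to\cofib\varphi)
    \qquad\text{and}\qquad
    R^-(b,\psi)=(b,\fib\psi\to Gb)
  \]
  define mutually quasi-inverse equivalences
  $R^+\colon(\A\downarrow G)\rightleftarrows(G\downarrow\A):R^-$. Moreover,
  $HR^+\simeq R^+H$ for every exact functor $H\colon\A\to\A'$ between stable
  $\infty$-categories.
\end{lemma}

\begin{proof}
  In $\A$, fibre sequences and cofibre sequences coincide. The $\infty$-category
  of these sequences maps to $\Fun(\Delta^1,\A)$ by two trivial fibrations, which
  retain the first and the second morphism, see Remark~1.1.1.7 in \cite{Lur17}
  and its dual. Pulling back along $G$ at the middle term gives equivalences
  \[
    (\A\downarrow G)\xleftarrow{\ \simeq\ }\T\xrightarrow{\ \simeq\ }(G\downarrow\A),
  \]
  where $\T$ consists of the pairs $(b,a\to Gb\to c)$. This span defines $R^\pm$.
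  An exact functor preserves cofibre sequences, so it induces a map of such
  spans.
\end{proof}

The pointwise formula is the following statement, dual to Lemma~4.3.2.13 and
Propositions~4.3.2.15 and~4.3.2.17 in \cite{Lur09}. For a full subcategory
$S\subset Z$ and an object $z$ of $Z$, we write $S_{z/}=S\times_ZZ_{z/}$.

\begin{fact}
  \label{fact:Kan}
  Suppose that, for every diagram $S\to\D$ and every object $z$ of $Z$ outside
  $S$, the composite $S_{z/}\to S\to\D$ has a limit. Then the restriction
  $\D^Z\to\D^S$ has a fully faithful right adjoint. A diagram $N$ lies in the
  essential image of this adjoint if and only if the canonical morphism
  $N(z)\to\lim_{S_{z/}}N$ is invertible for every $z$ outside $S$.
\end{fact}

\section{Generalised BGP reflection functors}
\label{sec:main}

From now on $\D$ is an arbitrary stable $\infty$-category. In particular, it need
not have infinite limits or colimits.

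\subsection{The main theorem}

Let $Q$ be a finite \emph{bipartite} quiver: its vertex set is $Q^-\amalg Q^+$
and every arrow leads from $Q^-$ to $Q^+$. Let $f$ be a $Q$-shaped diagram of
small $\infty$-categories, with values $f_v$ at the vertices and
$f_\alpha\colon f_s\to f_t$ at the arrows $\alpha\colon s\to t$. Its covariant
Grothendieck construction $\Gamma(f)\to Q$ is the cocartesian fibration
classified by $f$, see Section~3.2.5 in \cite{Lur09}. Its contravariant
Grothendieck construction is $\chi(f)=\Gamma(f^\op)^\op$, where $f^\op$ is the
diagram $v\mapsto(f_v)^\op$.

Every object of $\Gamma(f)$ lies in exactly one of the full subcategories
\[
  i\colon X=\coprod_{s\in Q^-}f_s\hookrightarrow\Gamma(f)
  \qquad\text{and}\qquad
  j\colon Y=\coprod_{t\in Q^+}f_t\hookrightarrow\Gamma(f),
\]
and there are no morphisms from $Y$ to $X$. Over each arrow $\alpha\colon s\to t$
there are cocartesian morphisms $\theta_\alpha(x)\colon x\to f_\alpha(x)$, natural
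in $x\in f_s$. As they are cocartesian, composition with them gives equivalences
\begin{equation}
  \label{eq:cocart}
  \Map_Y(f_\alpha(x),y)\xrightarrow{\ \simeq\ }\Map_{\Gamma(f)}(x,y)_\alpha
  \qquad(y\in f_t),
\end{equation}
where the subscript indicates the morphisms lying over $\alpha$. We use nothing
else about $\Gamma(f)$.

\begin{construction}
  \label{const:F}
  Define an exact functor $F\colon\D^Y\to\D^X$ by
  \[
    (Fb)|_{f_s}=\bigoplus_{\alpha\colon s\to t}b\circ f_\alpha,
  \]
  the sum being taken over all arrows which start at $s$. For
  $M\in\D^{\Gamma(f)}$, the transformations $M\theta_\alpha$ are the components
  of a morphism
  \[
    \tau_M\colon i^*M\longrightarrow Fj^*M,
  \]
  natural in $M$. Dually, the cartesian morphisms $f_\alpha(x)\to x$ of $\chi(f)$
  give a morphism $\tau'_{M'}\colon F(M'|_Y)\to M'|_X$, natural in
  $M'\in\D^{\chi(f)}$.
\end{construction}

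The next lemma is the only computation in the proof.

\begin{lemma}
  \label{lem:Kan}
  The restriction functors $i^*$ and $j^*$ have fully faithful right adjoints
  $i_*$ and $j_*$, with the following properties.
  \begin{enumerate}
  \item[(a)] A diagram $P$ lies in the essential image of $i_*$ if and only if
    $j^*P\simeq0$.
  \item[(b)] The composite
    $i^*j_*\xrightarrow{\tau j_*}Fj^*j_*\xrightarrow{F\varepsilon}F$ is
    invertible, where $\varepsilon$ is the counit.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We apply Fact~\ref{fact:Kan} twice. For $y\in Y$ the $\infty$-category $X_{y/}$
  is empty, and the empty limit is $0$. This gives $i_*$ and (a).

  For $x\in f_s\subset X$, sorting the morphisms $x\to y$ by their image in $Q$
  splits $Y_{x/}$ into a finite disjoint union, indexed by the arrows $\alpha$
  which start at $s$. By \eqref{eq:cocart}, the summand indexed by $\alpha$ has
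  the initial object $\theta_\alpha(x)$. Hence every $b\colon Y\to\D$ has a limit
  over $Y_{x/}$, namely the finite product $\prod_\alpha b(f_\alpha(x))=(Fb)(x)$,
  and so $j_*$ exists. Under this identification the canonical morphism
  $N(x)\to\lim_{Y_{x/}}N$ is the value of $\tau_N$ at $x$. Therefore $\tau j_*$
  is invertible. So is $\varepsilon$, because $j_*$ is fully faithful.
\end{proof}

We can now prove the main theorem of \cite{DJW21}.

\begin{theorem}[Dyckerhoff--Jasso--Walde]
  \label{thm:main}
  The functors
  \begin{align*}
    \Phi\colon\D^{\Gamma(f)}&\longrightarrow(\D^X\downarrow F),
    &M&\longmapsto(M|_Y,\tau_M),\\
    \Phi'\colon\D^{\chi(f)}&\longrightarrow(F\downarrow\D^X),
    &M'&\longmapsto(M'|_Y,\tau'_{M'}),
  \end{align*}
  are equivalences of stable $\infty$-categories. Consequently, the rotations of
  Lemma~\ref{lem:rotation} induce mutually quasi-inverse equivalences
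  \[
    R^+\colon\D^{\Gamma(f)}\rightleftarrows\D^{\chi(f)}:R^-,
  \]
  the \emph{generalised BGP reflection functors}.
\end{theorem}

\begin{proof}
  Put $\C=\D^{\Gamma(f)}$ and consider the full subcategories
  \begin{align*}
    \U&=\{(b,u\colon M\to j_*b)\mid j^*u\text{ is invertible}\}
        \subset(\C\downarrow j_*),\\
    \V&=\{(b,v\colon j_*b\to P)\mid j^*P\simeq0\}
        \subset(j_*\downarrow\C).
  \end{align*}
  Let $\eta\colon1\to j_*j^*$ be the unit. Since $\varepsilon$ is invertible, so
  is $j^*\eta$. Thus $\lambda(M)=(j^*M,\eta_M)$ defines a functor $\C\to\U$. We
  claim that the three numbered arrows in the following diagram are
  equivalences:
  \begin{equation}
    \label{eq:square}
    \begin{tikzcd}[column sep=large]
      \C\ar[r,"\lambda","(1)"']
      &\U\ar[r,"R^+","(2)"']\ar[d,"i^*"']
      &\V\ar[d,"i^*","(3)"']\\
      &(\D^X\downarrow i^*j_*)\ar[r,"R^+","\simeq"']
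      &(i^*j_*\downarrow\D^X).
    \end{tikzcd}
  \end{equation}

  \begin{enumerate}
  \item[(1)] The functor $\lambda$ is a section of the projection $\U\to\C$,
    $(b,u)\mapsto M$, so it suffices to show that this projection is fully
    faithful. By \eqref{eq:map1}, it acts on mapping spaces by a base change of
    \[
      \Map(b,b')\longrightarrow\Map(M,j_*b')\simeq\Map(j^*M,b').
    \]
    This map is composition with the invertible morphism
    $\varepsilon_b\circ j^*u$.

  \item[(2)] As $j^*$ is exact, $j^*u$ is invertible if and only if
    $j^*\cofib(u)\simeq0$. So the equivalence
    $R^+\colon(\C\downarrow j_*)\to(j_*\downarrow\C)$ of
    Lemma~\ref{lem:rotation} restricts to an equivalence $\U\to\V$.

  \item[(3)] If $j^*P'\simeq0$, then $P'$ lies in the image of the fully faithful
    right adjoint $i_*$ by Lemma~\ref{lem:Kan}(a). Hence
    $\Map(N,P')\to\Map(i^*N,i^*P')$ is an equivalence for all $N$. Taking $N=P$
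    and $N=j_*b$ in \eqref{eq:map2} shows that the functor is fully faithful. It
    is essentially surjective because $(b,i^*j_*b\to c)$ is equivalent to the
    image of its transpose $(b,j_*b\to i_*c)\in\V$.
  \end{enumerate}

  The square commutes by Lemma~\ref{lem:rotation}, since $i^*$ is exact.
  Therefore $i^*\lambda\colon M\mapsto(j^*M,i^*\eta_M)$ is an equivalence. The
  identification $i^*j_*\simeq F$ of Lemma~\ref{lem:Kan}(b) turns it into $\Phi$,
  because the naturality of $\tau$ and the triangle identity give
  \[
    F\varepsilon j^*\circ\tau j_*j^*\circ i^*\eta
    \;\simeq\;F(\varepsilon j^*\circ j^*\eta)\circ\tau\;\simeq\;\tau.
  \]

  Now replace $f$ and $\D$ by $f^\op$ and $\D^\op$. This replaces
  $\D^{\Gamma(f)}$ by $(\D^{\chi(f)})^\op$. Since finite products and coproducts
  agree in $\D$, it replaces $F$ by $F^\op$, hence $(\D^X\downarrow F)$ by
  $(F\downarrow\D^X)^\op$ and $\Phi$ by $(\Phi')^\op$. So $\Phi'$ is an
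  equivalence as well. The sources of $\Phi$ and $\Phi'$ are stable, hence so are
  their targets. The reflection functors are $(\Phi')^{-1}R^+\Phi$ and
  $\Phi^{-1}R^-\Phi'$.
\end{proof}

\begin{remark}
  \label{rem:credit}
  Steps (1) and (2) say that $\fib\colon\V\to\C$ is an equivalence. In the
  terminology of Section~2.2 in \cite{DKSS21}, the images of $j_*$ and $i_*$ form
  a semi-orthogonal decomposition of $\C$, and step (3) identifies its gluing
  functor. The same picture is described at the end of Section~1 in \cite{DJW21},
  where it serves to interpret the reflection functors as mutations but plays no
  part in the proof. One could also deduce that $i^*\lambda$ is an equivalence
  from Lurie's reconstruction theorem for recollements, see Appendix~A.8 in
  \cite{Lur17} and Section~2 in \cite{Sha21}. Diagram \eqref{eq:square} obtains
  the required case from the rotation itself.
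\end{remark}

\begin{remark}
  The finiteness of $Q$ was used only to ensure that finitely many arrows start
  at each vertex. The theorem and its proof hold verbatim under this weaker
  assumption.
\end{remark}

\subsection{Applications}

Reading \eqref{eq:square} backwards describes the whole reflected diagram, with
all its coherences, as a single fibre or cofibre. Let $i_!$ and $j_!$ denote left
Kan extension along the inclusions of $X$ and $Y$ into $\chi(f)$. By the dual of
Lemma~\ref{lem:Kan} these functors exist, $i_!$ is extension by zero, and
$(j_!b)|_X\simeq Fb$.

\begin{corollary}
  \label{cor:formula}
  For $M\in\D^{\Gamma(f)}$ and $M'\in\D^{\chi(f)}$ we have
  \[
    R^+M\simeq\cofib\bigl(i_!(M|_X)\to j_!(M|_Y)\bigr)
    \quad\text{and}\quad
    R^-M'\simeq\fib\bigl(j_*(M'|_Y)\to i_*(M'|_X)\bigr),
  \]
  where the two morphisms are the transposes of $\tau_M$ and $\tau'_{M'}$.
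\end{corollary}

\begin{proof}
  The diagram $R^-M'$ is the preimage of $(M'|_Y,\tau'_{M'})$ under the composite
  of (1), (2) and (3). The inverse of (3) transposes $\tau'_{M'}$, and the
  inverses of (2) and (1) return the fibre of this transpose. The formula for
  $R^+M$ is dual.
\end{proof}

We illustrate the formulas in two of the special cases considered in
\cite{DJW21}.

\begin{example}
  Let $Q$ consist of $d$ parallel arrows and let $X=\{x\}$ be a point, so that
  $f$ selects objects $y_1,\dots,y_d$ of $Y$. Then $\Gamma(f)$ and $\chi(f)$
  arise from $Y$ by freely attaching $x$ to these objects as a source and as a
  sink, respectively. By Corollary~\ref{cor:formula}, the diagram $R^+M$ agrees
  with $M$ on $Y$, and its value at $x$ is the cofibre of
  $M(x)\to\bigoplus_kM(y_k)$. This is the derived form of the formula in
  \cite{BGP73}.
\end{example}

\begin{example}
  Let $Q$ consist of one arrow and let $Y=\{y\}$ be a point. Then $\Gamma(f)$ and
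  $\chi(f)$ are the cones $X^\triangleright$ and $X^\triangleleft$, and $j_!$
  forms constant diagrams. The equivalence
  $R^+\colon\D^{X^\triangleright}\to\D^{X^\triangleleft}$ sends $M$ to the
  cofibre of the morphism from $M|_X$, extended by zero, to the constant diagram
  with value $M(y)$.
\end{example}

\begin{thebibliography}{AMGR19}

\bibitem[AMGR19]{AMGR19}
D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum,
\emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem[BGP73]{BGP73}
I.~N. Bern\v{s}te\u{\i}n, I.~M. Gel'fand and V.~A. Ponomarev,
\emph{Coxeter functors, and Gabriel's theorem},
Uspehi Mat. Nauk \textbf{28} (1973), no.~2, 19--33.

\bibitem[BK89]{BK89}
A.~I. Bondal and M.~M. Kapranov,
\emph{Representable functors, Serre functors, and mutations},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), no.~6, 1183--1205.

\bibitem[DJW21]{DJW21}
T.~Dyckerhoff, G.~Jasso and T.~Walde,
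\emph{Generalised BGP reflection functors via the Grothendieck construction},
Int. Math. Res. Not. IMRN (2021), no.~20, 15733--15745; arXiv:1901.06993.

\bibitem[DKSS21]{DKSS21}
T.~Dyckerhoff, M.~Kapranov, V.~Schechtman and Y.~Soibelman,
\emph{Spherical adjunctions of stable $\infty$-categories and the relative
S-construction}, arXiv:2106.02873.

\bibitem[GHN17]{GHN17}
D.~Gepner, R.~Haugseng and T.~Nikolaus,
\emph{Lax colimits and free fibrations in $\infty$-categories},
Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem[G\v{S}18]{GS18}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Abstract tilting theory for quivers and related categories},
Ann. K-Theory \textbf{3} (2018), no.~1, 71--124.

\bibitem[Hap87]{Hap87}
D.~Happel,
\emph{On the derived category of a finite-dimensional algebra},
Comment. Math. Helv. \textbf{62} (1987), no.~3, 339--389.

\bibitem[Lad07]{Lad07}
S.~Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.

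\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170,
Princeton University Press, 2009.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem[S\'an25]{San25}
\'A.~S\'anchez,
\emph{Abstract representation theory via coherent Auslander-Reiten diagrams},
arXiv:2511.02731.

\bibitem[Sha21]{Sha21}
J.~Shah, \emph{Recollements and stratification}, arXiv:2110.06567.

\end{thebibliography}

\end{document}
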